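\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\par\noindent{\bf #1:} }{\hspace*{\fill}$\blacksquare$\par\medskip}

\newcommand{\F}{\mathbb F}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\ii}{\mathrm i}
\newcommand{\En}{\mathcal E}
\newcommand{\maj}{\mathfrak M}
\newcommand{\mnr}{\mathfrak m}
\newcommand{\tn}[1]{\|#1\|_{\T}}

\title{Optimal bounds on the weight distribution of a random coset of a small code}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $Q$ be a binary linear code of length $n$ whose nonzero dual words have weights between $2t+1$ and $n-t$. We study the average distance between the weight distribution of a random coset of $Q$ and the binomial distribution, and we determine its worst possible order for every fixed $t\geq1$. It is $n^{-t/2+1/4}$ in the $L_1$-norm and $n^{-t/2-1/4}\sqrt{\log n}$ in the $L_\infty$-norm. Both orders are attained by extended dual BCH codes, and the condition on the largest dual weight cannot be relaxed. The previous bounds, due to Bazzi, were $n^{-t/2+1}(\log n)^t$ and $n^{-t/2}(\log n)^t$, under a stronger hypothesis. We also give explicit bounds which improve on his for all $n$ and $t$, and we disprove his conjecture that every linear code of polynomial size has a coset far from binomial. The proofs use a packing argument and an estimate of moments of logarithmic order.
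\end{abstract}

\section{Introduction}

Let $Q\subset\F_2^n$ be a linear code. For $u\in\F_2^n$, let $m_{Q+u}(w)$ be the fraction of the vectors of $Q+u$ that have Hamming weight $w$. For a uniformly random $u$, the mean of $m_{Q+u}(w)$ is the binomial probability $B_n(w)=2^{-n}\binom nw$. This paper is about the size of the fluctuations around this mean.

Bazzi \cite{Baz15} showed that they are small when the dual code has \emph{bilateral minimum distance} at least $2t+1$, that is, when $2t+1\leq|z|\leq n-2t-1$ for all nonzero $z\in Q^\bot$. His main theorem gives
\begin{equation}\label{old}
E_u\|m_{Q+u}-B_n\|_\infty\leq\min\Big\{\Big(e\ln\frac n{2t}\Big)^t\Big(\frac{2t}n\Big)^{t/2},\ \sqrt2\,e^{-t/10}\Big\},
\end{equation}
and an $L_1$-bound which is larger by a factor of order $n$. For fixed $t$, the latter is nontrivial only if $t\geq3$. In \cite{Baz17} he extended the same bounds to distributions with limited independence and applied them to the covering radius.

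Related work concerns mostly codes of exponential size. Debris-Alazard, Ducas, Resch and Tillich \cite{DDRT23} bound the distance to uniform of a noisy codeword by combining Parseval's equality with estimates of the dual weight distribution. For random linear codes, Linial and Mosheiff \cite{LM} and Samorodnitsky \cite{Sam} estimate high moments of the number of codewords of a given weight. Doron et al.\ \cite{DLM26} show that a random linear code of rate above capacity meets all translates of a fixed set in nearly the expected number of points. Here the code is arbitrary, and its size may be as small as $O(n^t)$.

\subsection{Contribution}

\begin{theorem}\label{main}
Let $1\leq t<n/2$, and let $Q\subset\F_2^n$ be a linear code such that $2t+1\leq|z|\leq n-t$ for each nonzero $z\in Q^\bot$.
\begin{itemize}
\item[a)] {\em (All $t$)} With $\alpha=(t+1)/\binom nt$,
\[
E_u\|m_{Q+u}-B_n\|_1\leq2n^{1/4}\sqrt\alpha,\qquad E_u\|m_{Q+u}-B_n\|_\infty\leq\sqrt\alpha.
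\]
\item[b)] {\em (Fixed $t$)} With constants depending only on $t$,
\[
E_u\|m_{Q+u}-B_n\|_1=O\big(n^{-t/2+1/4}\big),\qquad E_u\|m_{Q+u}-B_n\|_\infty=O\big(n^{-t/2-1/4}\sqrt{\log n}\big).
\]
\item[c)] {\em (Optimality)} For every fixed $t\geq1$, the extended dual BCH codes of size $2(n+1)^t$ attain both orders in (b). Their duals have bilateral minimum distance at least $2t+1$.
\end{itemize}
\end{theorem}

The hypothesis of \cite{Baz15} implies ours, and it forces $n\geq4t+2$ if $Q^\bot\neq0$. Since $\sqrt\alpha\leq\sqrt{t+1}\,(t/n)^{t/2}$, Part (a) improves on (\ref{old}) and on its $L_1$ version in that whole range. For fixed $t$, a dual word of weight above $n-t$ makes both bounds in (b) false, and we find the exact orders in that case too (Corollary \ref{heavy}). Parts (a) and (b) hold for distributions as well as for codes.

For growing $t$ our results are less precise. If $t\to\infty$ and $t=n^{o(1)}$, the worst case in either norm is $n^{-(1+o(1))t/2}$ along the lengths $n=2^h-1$. For larger $t$, up to $n/1000$, we only place it between $\binom n{2t}^{-1/2}$ and $\binom nt^{-1/2}$, up to polynomial factors. This is the gap between the Gilbert--Varshamov and Hamming bounds, and we do not close it.

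Finally, we show that a classical potential argument refutes Conjecture 3.3 of \cite{Baz15}: there are linear codes of polynomial size \emph{all} of whose cosets are nearly binomial.

\subsection{Proof technique}

As in \cite{Baz15,Baz14}, we start from Parseval's equality. For a symmetric test function, only the average squared Fourier coefficient of the code on each level matters. We bound that average by a version of Johnson's packing argument for constant-weight codes. This short argument gives Part (a) and the optimal $L_1$-bound.

The optimal $L_\infty$-bound is harder, since the variance alone loses a factor of about $n^{1/4}$. We need Gaussian-type bounds on moments of order $\log n$, although the coordinates are only $2t$-wise independent. Borrowing from the circle method, we first remove the frequencies close to rational multiples of $\pi$ with small denominator. The $r$-th moment of what remains is an average over $r$-tuples of codewords. We show that only the tuples which split into strongly correlated pairs matter. For dual BCH codes these pairs can be counted exactly, so the moments are asymptotically Gaussian. A second moment argument in the style of Salem and Zygmund then gives the lower bound.

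\subsection{Paper outline}

Section \ref{sstate} states the results for distributions and derives Theorem \ref{main} from them. Section \ref{sapp} discusses examples and the conjecture. Section \ref{sprel} has the Fourier preliminaries. The three main proofs are in Sections \ref{svar}, \ref{sinf} and \ref{slow}. Section \ref{srand} treats growing $t$.

\section{Statement of the main results}\label{sstate}

Throughout, $u$ is uniform on $\{0,1\}^n$. Let $\chi_z(x)=(-1)^{\sum_ix_iz_i}$ and $\widehat f(z)=E_u f(u)\chi_z(u)$. A probability distribution $\mu$ on $\{0,1\}^n$ is \emph{$2t$-wise independent} if $E_\mu\chi_z=0$ for $0<|z|\leq2t$. Let $I_w$ be the indicator of the vectors of weight $w$, and put
\[
m_u(w)=\Pr_{x\sim\mu}[|x+u|=w]=\sum_z\widehat{I_w}(z)\chi_z(u)E_\mu\chi_z .
\]
We split this sum as
\[
m_u(w)=B_n(w)+\Delta_u(w)+R_u(w),
\]
where the three terms collect the $z$ with $z=0$, with $0<|z|\leq n-t$, and with $|z|>n-t$, respectively.

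If $\mu$ is uniform on a linear code $Q$, then $m_u=m_{Q+u}$, and $E_\mu\chi_z$ is the indicator of $z\in Q^\bot$. Under the hypothesis of Theorem \ref{main}, $\mu$ is therefore $2t$-wise independent and $\Delta_u=m_{Q+u}-B_n$.

\begin{theorem}[Mean-square bound]\label{var}
Let $1\leq t<n/2$, let $\mu$ be $2t$-wise independent, and let $\alpha=(t+1)/\binom nt$. For every $f:\{0,\ldots,n\}\to\mathbb C$,
\[
E_u\Big|\sum_wf(w)\Delta_u(w)\Big|^2\leq\alpha\sum_wB_n(w)|f(w)|^2 .
\]
\end{theorem}

\begin{corollary}\label{cor}
Under the same assumptions, $E_u\|\Delta_u\|_1\leq2n^{1/4}\sqrt\alpha$ and $E_u\|\Delta_u\|_\infty\leq\sqrt\alpha$.
\end{corollary}
\begin{proof}
Theorem \ref{var} gives $E_u\Delta_u(w)^2\leq\alpha B_n(w)$. Summing over $w$ gives the second bound. For the first, it suffices to show that $\sum_w\sqrt{B_n(w)}\leq2n^{1/4}$. Let $q(w)=1+(n-2w)^2/n$. By Cauchy--Schwarz,
\[
\Big(\sum_w\sqrt{B_n(w)}\Big)^2\leq\sum_wB_n(w)q(w)\sum_w\frac1{q(w)}\leq2\Big(1+\frac\pi2\sqrt n\Big).
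\]
This is at most $4\sqrt n$ if $n\geq6$. For $n\leq5$, use $\sum_w\sqrt{B_n(w)}\leq\sqrt{n+1}$.
\end{proof}

\begin{theorem}[$L_\infty$-bound]\label{inf}
Fix $t\geq1$. If $\mu$ is $2t$-wise independent, then $E_u\|\Delta_u\|_\infty=O(n^{-t/2-1/4}\sqrt{\log n})$, with a constant depending only on $t$.
\end{theorem}

\begin{theorem}[Lower bounds]\label{low}
Fix $t\geq1$, and let $\mu$ be uniform on the extended dual BCH code $Q_t$ of Section \ref{sbch}. Then $E_u\|\Delta_u\|_1=\Omega(n^{-t/2+1/4})$ and $E_u\|\Delta_u\|_\infty=\Omega(n^{-t/2-1/4}\sqrt{\log n})$.
\end{theorem}

Theorem \ref{main} is the special case of these statements in which $\mu$ is uniform on a code and $R_u=0$. The next corollary covers the remaining codes of dual distance at least $2t+1$.

\begin{corollary}\label{heavy}
Fix $0\leq\ell<t$. If $Q^\bot$ has minimum distance at least $2t+1$ and contains a word $z$ of weight $n-\ell$, then
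\[
E_u\|m_{Q+u}-B_n\|_1=\Theta(n^{-\ell/2}),\qquad E_u\|m_{Q+u}-B_n\|_\infty=\Theta(n^{-(\ell+1)/2}).
\]
\end{corollary}
\begin{proof}
By the distance assumption, $z$ is the only dual word of weight above $n-t$. Hence
\[
|R_u(w)|=|\widehat{I_w}(z)|=B_n(w)|K_\ell(w)|\Big/\binom n\ell,
\]
where $K_\ell$ is the Krawtchouk polynomial. As a polynomial in $(n-2w)/\sqrt n$, the function $\ell!\,n^{-\ell/2}K_\ell(w)$ converges coefficientwise to the Hermite polynomial of degree $\ell$. By the de Moivre--Laplace theorem and the Gaussian decay of $B_n$, the two norms of $R_u$ have the stated orders. By Corollary \ref{cor} and Theorem \ref{inf}, the expected norms of $\Delta_u$ are of smaller order.
\end{proof}

\section{Applications}\label{sapp}

\subsection{Extended Hadamard and dual BCH codes}\label{sbch}

Let $n=2^h-1$ and $2t-2<2^{h/2}$. We use the following facts from \cite[Chapter 9]{MS77}. The primitive BCH code of designed distance $2t+1$ has codimension $ht$ and contains the all-ones vector $\vec1$. By the Carlitz--Uchiyama bound, each nonzero word of its dual has weight within $(t-1)\sqrt{n+1}$ of $(n+1)/2$.

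As in \cite{Baz15}, let $Q_t$ be the span of this dual and $\vec1$. Then $|Q_t|=2(n+1)^t$. The code $Q_t^\bot$ is the even-weight subcode of the BCH code. If $z$ is a nonzero word in it, then $z$ and $z+\vec1$ are both nonzero BCH words. So $Q_t^\bot$ has bilateral minimum distance at least $2t+1$, and Theorem \ref{main} gives the exact order of both average distances.

For example, $Q_1$ is the extended Hadamard code. Its average $L_1$-distance is $\Theta(n^{-1/4})$, and its average $L_\infty$-distance is $\Theta(n^{-3/4}\sqrt{\log n})$. The bounds of \cite{Baz15} give nothing for the first and $O(n^{-1/2}\log n)$ for the second.

\subsection{Codes with all cosets close to binomial}

Conjecture 3.3 of \cite{Baz15} (numbered as in the 2017 arXiv version) asserts that for each $c$ there is an $\epsilon>0$ such that, for large $n$, each linear code of size at most $n^c$ has a coset with $\|m_{Q+u}-B_n\|_1\geq\epsilon$. The next proposition shows that this fails for every $c>3$. The method is not ours. It is the potential-squaring argument used by Cohen \cite{Coh83} and by Guruswami, H\aa stad, Sudan and Zuckerman \cite{GHSZ02}; see \cite{DLM26} for its history.

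\begin{proposition}\label{all}
For each power of two $N\geq n$, there is a linear code $Q\subset\F_2^n$ with $|Q|\leq N$ such that, for all $u$,
\[
\|m_{Q+u}-B_n\|_\infty\leq3\sqrt{n/N},\qquad\|m_{Q+u}-B_n\|_1\leq3(n+1)\sqrt{n/N}.
\]
\end{proposition}
\begin{proof}
Let $S_0(u,w)=I_w(u)-B_n(w)$ and $S_{k+1}(u,w)=S_k(u,w)+S_k(u+v_{k+1},w)$, for vectors $v_k$ to be chosen. If $Q$ is the span of $v_1,\ldots,v_k$, then $S_k(u,w)=2^k(m_{Q+u}(w)-B_n(w))$. With $\lambda=\sqrt{n/N}\leq1$, set
\[
\Psi_k=\sum_w\sum_{\pm}\big(E_ue^{\pm\lambda S_k(u,w)}-1\big).
\]
Each summand $\psi$ is nonnegative by Jensen's inequality. For a uniformly random $v_{k+1}$, the corresponding summand of $\Psi_{k+1}$ has mean $(1+\psi)^2-1$. So some $v_{k+1}$ gives $1+\Psi_{k+1}\leq(1+\Psi_k)^2$. Since $\cosh y-1\leq y^2$ for $|y|\leq1$, we have $\Psi_0\leq2\lambda^2$. When $2^k=N$, it follows that
\[
e^{\lambda|S_k(u,w)|}\leq2^n(1+\Psi_k)\leq2^ne^{2\lambda^2N}\leq e^{3n}
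\]
for all $u$ and $w$. Take logarithms and divide by $\lambda N$.
\end{proof}

The exponent $1/2$ of $N$ is optimal, as we note after (\ref{mom}) below. These codes are not explicit.

\section{Fourier transform preliminaries}\label{sprel}

Let $\T=\R/\pi\Z$, identified with $(-\pi/2,\pi/2]$. All integrals over $\T$ and its powers use Haar measure of total mass $1$. Let $\tn y$ be the distance from $y$ to $\pi\Z$. Then $|\cos y|\leq e^{-\tn y^2/2}$. Define
\[
F_u(\theta)=\sum_wm_u(w)e^{\ii\theta(n-2w)},\qquad D_u(\theta)=\sum_w\Delta_u(w)e^{\ii\theta(n-2w)},
\]
so that $\Delta_u(w)=\int D_u(\theta)e^{-\ii\theta(n-2w)}d\theta$. The function $x\mapsto e^{\ii\theta(n-2|x|)}$ has Fourier coefficients $(\cos\theta)^{n-|z|}(\ii\sin\theta)^{|z|}$. Hence
\begin{equation}\label{FD}
F_u(\theta)-D_u(\theta)=\cos^n\theta+\sum_{|z|>n-t}(\cos\theta)^{n-|z|}(\ii\sin\theta)^{|z|}\chi_z(u)E_\mu\chi_z .
\end{equation}

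From now on we identify a sample from $\mu$ with its vector of signs in $\{\pm1\}^n$. Let $X$ be the $r\times n$ matrix whose rows $x_1,\ldots,x_r$ are independent samples, and let $X_1,\ldots,X_n\in\{\pm1\}^r$ be its columns. Averaging over each coordinate of $u$ gives, for $\theta=(\theta_1,\ldots,\theta_r)$,
\begin{equation}\label{mom}
E_u\prod_{j=1}^rF_u(\theta_j)=E_X\prod_{i=1}^n\cos(\theta\cdot X_i).
\end{equation}
For instance, if $\mu$ is uniform on $Q$, then $E_u|F_u(\pi/4)|^2=\Pr[x_1=x_2]=1/|Q|$, while $E_uF_u(\pi/4)=2^{-n/2}$. So every code has a coset at $L_1$-distance at least $(1/|Q|-2^{-n})^{1/2}$ from $B_n$.

We also need the standard tail bound for limited independence. If $y\in\{\pm1\}^n$ is $2t$-wise independent and $(a_i)_{i\in I}$ are fixed signs, then $E(\sum_{i\in I}a_iy_i)^{2t}\leq(2t|I|)^t$. Therefore
\begin{equation}\label{tail}
\Pr\Big[\Big|\sum_{i\in I}a_iy_i\Big|\geq\eta|I|\Big]\leq\Big(\frac{2t}{\eta^2|I|}\Big)^t .
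\end{equation}

\section{Proof of Theorem \ref{var}}\label{svar}

Let $a_j$ be the average of $(E_\mu\chi_z)^2$ over the $z$ of weight $j$.

\begin{lemma}[Packing]\label{pack}
We have $a_j\leq\alpha$ for $0<j\leq n-t$.
\end{lemma}
\begin{proof}
We may assume that $j\geq t$, since $a_j=0$ otherwise. For any $y\in\{0,1\}^n$, the characters $\chi_z$ with $|z+y|=t$ are orthonormal in $L^2(\mu)$. Bessel's inequality for the constant function $1$ gives
\[
\sum_{z:\,|z+y|=t}(E_\mu\chi_z)^2\leq1 .
\]
Let $0\leq b\leq t$ and $k_b=j-t+2b$. Average this inequality over the $y$ of weight $k_b$, keeping only the $z$ obtained by flipping $b$ ones and $t-b$ zeros of $y$. These $z$ have weight $j$, so by symmetry
\[
a_j\binom{k_b}b\binom{n-k_b}{t-b}\leq1 .
\]
It remains to show that $\sum_{b=0}^t\binom{k_b}b\binom{n-k_b}{t-b}\geq\binom nt$. Let $H$ be a $t$-subset of $\{1,\ldots,n\}$. As $k$ goes from $0$ to $n$, the quantity $k-2|H\cap\{1,\ldots,k\}|$ moves by steps $\pm1$ from $0$ to $n-2t$. So it equals $j-t$ for some $k$. Then $k=k_b$ with $b=|H\cap\{1,\ldots,k\}|$, and $H$ is counted by the $b$-th term.
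\end{proof}

Let $\phi(x)=f(|x|)$. Its Fourier coefficient $\widehat\phi(z)$ depends only on $|z|$. By Parseval's equality,
\[
E_u\Big|\sum_wf(w)\Delta_u(w)\Big|^2=\sum_{0<|z|\leq n-t}|\widehat\phi(z)|^2(E_\mu\chi_z)^2=\sum_{j=1}^{n-t}a_j\sum_{|z|=j}|\widehat\phi(z)|^2\leq\alpha E_u|\phi(u)|^2 .
\]
This proves Theorem \ref{var}. For a linear code, $a_j$ is the fraction of the vectors of weight $j$ that lie in $Q^\bot$. So any other upper bound on constant-weight codes may be used in place of Lemma \ref{pack}.

\section{Proof of Theorem \ref{inf}}\label{sinf}

In this section and the next, $t$ is fixed, $n$ is large in terms of $t$, and implied constants depend only on $t$. Set
\[
M=\Big\lfloor\frac{\log_2n}{120(t+3)}\Big\rfloor,\qquad\Lambda=2^M,\qquad\tau=\frac{\Lambda^2}{\sqrt n},\qquad\beta=\frac{\Lambda^{2t+2}}{n^t},\qquad\rho=n^{-t/2-1/4}.
\]
Thus $\Lambda^{2t+6}\leq n^{1/60}$. On the other hand, $\Lambda$ exceeds every fixed power of $\log n$, and so $e^{-\Lambda/2}=o(\rho^M/n)$.

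\subsection{Removing the major arcs}

Define the major and minor arcs by
\[
\maj=\{\theta\in\T:\ \tn{2k\theta}\leq2\Lambda\tau\text{ for some integer }1\leq k\leq\Lambda\},\qquad\mnr=\T\setminus\maj .
\]
The measure of $\maj$ is at most $2\Lambda^4/\sqrt n$. Given an even measurable function $g:\T\to[0,1]$ and an integer $s\equiv n\pmod2$, let
\[
\Delta^g_u(s)=\int_\T g(\theta)D_u(\theta)e^{-\ii s\theta}d\theta,\qquad G_u(s)=\int_\mnr g(\theta)F_u(\theta)e^{-\ii s\theta}d\theta .
\]
Both are real. For $g=1$ we have $\Delta^g_u(n-2w)=\Delta_u(w)$.

\begin{lemma}\label{arcs}
We have $E_u\sup_s|\Delta^g_u(s)-G_u(s)|=o(\rho)$.
\end{lemma}
\begin{proof}
By Theorem \ref{var}, $E_u|D_u(\theta)|\leq\sqrt\alpha$. So the major arcs contribute $O(\Lambda^4n^{-1/2-t/2})=o(\rho)$. Each $\theta\in\mnr$ is at distance more than $\Lambda\tau$ from both $0$ and $\pi/2$. Hence $|\cos\theta|$ and $|\sin\theta|$ are at most $e^{-\Lambda^6/(2n)}$, and (\ref{FD}) gives $|F_u(\theta)-D_u(\theta)|\leq2n^te^{-\Lambda^6/4}$.
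\end{proof}

Let $r$ be even, with $2\leq r\leq M$. By (\ref{mom}),
\begin{equation}\label{Gmom}
E_u\prod_{j=1}^rG_u(s_j)=E_X\int_{\mnr^r}\prod_{j=1}^rg(\theta_j)e^{-\ii s_j\theta_j}\prod_{i=1}^n\cos(\theta\cdot X_i)\,d\theta .
\end{equation}
The inner integral has absolute value at most
\[
J(X)=\int_{\mnr^r}e^{-\En(\theta)/2}d\theta,\qquad\text{where}\quad\En(\theta)=\sum_{i=1}^n\tn{\theta\cdot X_i}^2 .
\]

\subsection{The structure of the matrix}

We classify $X$ by the correlations between its rows, and by the patterns that occur in its columns.

Two rows $j\neq l$ are \emph{linked} if $|x_j\cdot x_l|\geq n/(8M)$. This defines a graph on the rows. The \emph{root} of a component is its row of least index. A \emph{twin} is a component consisting of two rows with $|x_j\cdot x_l|\geq n/2$. A row that is not in a twin is \emph{stray}.

A set $P$ of rows partitions the columns into \emph{cells}, according to their restrictions to $P$. A row $j\notin P$ is \emph{predicted} by $P$ if some cell of $P$ has at least $n/\Lambda^2$ columns, and row $j$ takes the same value on more than $3/4$ of them. A set $A$ of rows is \emph{free} if each pattern in $\{\pm1\}^A$ occurs in at least $4^{-|A|}n$ columns. In particular, the empty set is free. A pattern $\sigma\in\{\pm1\}^r$ is \emph{heavy} if it occurs in at least $n/\Lambda^2$ columns. Since $4^r\leq\Lambda^2$, we have:
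\begin{itemize}
\item[(i)] Each pattern on a free set extends to a heavy pattern.
\item[(ii)] If $A$ is free and does not predict $j\notin A$, then $A\cup\{j\}$ is free.
\end{itemize}
Call $\theta\in\T^r$ \emph{resonant} if $\En(\theta)\leq\Lambda$. Since $\tau^2=\Lambda^4/n$, we also have:
\begin{itemize}
\item[(iii)] If $\theta$ is resonant, then $\tn{\theta\cdot\sigma}\leq\tau$ for each heavy $\sigma$, and $\tn{\theta\cdot X_i}\leq\tau$ for all but at most $n/\Lambda^3$ columns.
\end{itemize}
Finally, $X$ is \emph{regular} if all its components are twins and the set of their roots is free. The following is our main estimate.

\begin{proposition}[Moment bound]\label{key}
With $K=4(8t)^t$,
\[
E_XJ(X)\leq2(Kr)^{r/2}\rho^r,\qquad E_X\big[J(X)\,1_{X\text{ not regular}}\big]\leq4n^{-1/15}(Kr)^{r/2}\rho^r .
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{inf} using Proposition \ref{key}]
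Take $g=1$, and let $r$ be the largest even integer not exceeding $M$. Then $r=\Theta(\log n)$, and
\[
E_u\max_w|G_u(n-2w)|\leq\Big(\sum_wE_uG_u(n-2w)^r\Big)^{1/r}\leq(2n+2)^{1/r}\sqrt{Kr}\,\rho=O(\rho\sqrt{\log n}).
\]
Now apply Lemma \ref{arcs}.
\end{proof}

The proposition rests on three lemmas. The first says that each dependence between rows costs a factor of about $n^{-t}$ in probability.

\begin{lemma}\label{cost}
Fix all rows other than $j$, a row $l\neq j$, and a set of rows $P\not\ni j$. Over the choice of $x_j$, the event $|x_j\cdot x_l|\geq n/2$ has probability at most $(8t/n)^t$. Each of the events ``$j$ is linked to $l$'' and ``$j$ is predicted by $P$'' has probability at most $\beta$.
\end{lemma}
\begin{proof}
By (\ref{tail}), the three probabilities are at most $(8t/n)^t$, $(128tM^2/n)^t$ and $\Lambda(8t\Lambda^2/n)^t$. The last bound uses a union bound over at most $\Lambda$ cells.
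\end{proof}

The second lemma is the reason for removing the major arcs.

\begin{lemma}\label{chain}
Suppose that some $\theta\in\mnr^r$ is resonant. If $A$ is free, then each $j\in A$ is predicted by the complement $A^c$.
\end{lemma}
\begin{proof}
Suppose that $j$ is not. Let $a\in\{\pm1\}^A$ have $a_j=1$, and extend it to a heavy pattern $\sigma$ by (i). The cell of $A^c$ containing the columns equal to $\sigma$ has at least $n/\Lambda^2$ columns. So at least $n/(4\Lambda^2)$ of its columns have $-1$ in row $j$. By (iii), one of these, say $\sigma'$, satisfies $\tn{\theta\cdot\sigma'}\leq\tau$. Also $\tn{\theta\cdot\sigma}\leq\tau$.

Let $a^+$ be the restriction of $\sigma'$ to $A$, with its $j$-th entry changed to $1$. Since $\sigma$ and $\sigma'$ agree outside $A$,
\[
\tn{\theta_A\cdot a^+-\theta_A\cdot a-2\theta_j}\leq2\tau .
\]
The map $a\mapsto a^+$ sends a set of at most $\Lambda$ patterns to itself, so it has a cycle of some length $k\leq\Lambda$. Summing along the cycle gives $\tn{2k\theta_j}\leq2k\tau$. This contradicts $\theta_j\in\mnr$.
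\end{proof}

The third lemma bounds the integral. Let $T$ consist of all the roots, together with the second row of each two-row component that is not a twin.

\begin{lemma}\label{integral}
If $Y$ is a free set of roots, then
\[
\int_{\theta\text{ resonant}}e^{-\En(\theta)/2}d\theta\leq\Big(\frac4{\sqrt n}\Big)^{|Y|}\Big(\frac{\Lambda^3}{\sqrt n}\Big)^{|T|-|Y|}.
\]
\end{lemma}
\begin{proof}
At most $n/\Lambda$ columns are not heavy. Delete them, and consider the Gram matrix of the rows in $T$. Its diagonal entries are at least $n-n/\Lambda$. In each of its rows, the absolute values of the other entries sum to at most $n/2+n/8+Mn/\Lambda$. It is therefore nonsingular, and the heavy patterns span a real vector space of dimension at least $|T|$.

\smallskip\noindent\emph{The variables outside $Y$.} By (i), there is a heavy pattern $c^0$ equal to $1$ on $Y$. Likewise, for each $j\in Y$, there is a heavy pattern $c^j$ equal to $-1$ at $j$ and to $1$ on the rest of $Y$. For heavy $\sigma$, put
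\[
v_\sigma=2\sigma-\sum_{j\in Y}\sigma_j(c^0-c^j).
\]
These integer vectors vanish on $Y$. Together with the $|Y|$ vectors $c^0-c^j$, they span all heavy patterns. So we can choose $|T|-|Y|$ of them that are linearly independent. The map taking $\theta_{Y^c}$ to its products with the chosen vectors is a surjective homomorphism of tori, and hence it preserves Haar measure. If $\theta$ is resonant, then $\tn{v_\sigma\cdot\theta}\leq(2r+2)\tau$ by (iii). Therefore the set of $\theta_{Y^c}$ that extend to a resonant $\theta$ has measure at most $(\Lambda\tau)^{|T|-|Y|}$.

\smallskip\noindent\emph{The variables in $Y$.} Fix such a $\theta_{Y^c}$, and let $\theta^*$ be an extension that minimizes $\En$. Let $\theta$ be any resonant extension, and put $\xi=\theta-\theta^*$. Then $\xi$ is supported on $Y$, and $\tn{\xi\cdot\sigma}\leq2\tau$ for all heavy $\sigma$. Using $c^0$ and $c^j$, we get $\tn{2\xi_j}\leq4\tau$. So $\xi=\omega+\zeta$, where $\omega\in\{0,\pi/2\}^Y$ and $\zeta\in[-2\tau,2\tau]^Y$.

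Modulo $\pi$, the value of $\omega\cdot\sigma$ is the same for all sign vectors $\sigma$, and it is $0$ or $\pi/2$. Taking $\sigma=c^0$ shows that it is $0$. Thus $\tn{\xi\cdot X_i}=|\zeta\cdot X_i|$ for every $i$. No two rows of $Y$ are linked, so
\[
\tfrac78n\|\zeta\|_2^2\leq\sum_i(\zeta\cdot X_i)^2\leq2\En(\theta)+2\En(\theta^*)\leq4\En(\theta).
\]
In particular, $\En(\theta)\geq n\|\zeta\|_2^2/5$. Summing over $\omega$ and integrating over $\zeta$, we find that the integral over the resonant $\theta_Y$ is at most $\big(2\sqrt{10/(\pi n)}\big)^{|Y|}\leq(4/\sqrt n)^{|Y|}$.
\end{proof}

\subsection{Proof of Proposition \ref{key}}

The nonresonant $\theta$ contribute at most $e^{-\Lambda/2}=o(\rho^r/n)$ to $J(X)$. So we only integrate over resonant $\theta$, and we only consider matrices for which some $\theta\in\mnr^r$ is resonant. To each such matrix we assign a \emph{type}, which consists of:
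\begin{itemize}
\item a spanning tree of each component, and the list of the components that are twins;
\item a maximal free subset $Y$ of the roots of the twins;
\item a maximal free subset $A$ of the set $S$ of isolated rows.
\end{itemize}
If $|A|\geq|S|/2$, put $S'=A$. By Lemma \ref{chain}, each row of $S'$ is then predicted by $A^c$. Otherwise put $S'=S\setminus A$. By (ii), each row of $S'$ is then predicted by $A$. In both cases $|S'|\geq|S|/2$, and the predicting set is disjoint from $S'$. By (ii) again, each root of a twin that is outside $Y$ is predicted by $Y$.

To bound the probability of a given type, expose the rows in the following order: $Y$; the other roots of twins; the remaining non-isolated rows, with each parent before its children; $S\setminus S'$; and $S'$. Lemma \ref{cost} gives a factor $(8t/n)^t$ for the second row of each twin. It gives a factor $\beta$ for each root of a twin outside $Y$, for each stray row that is not a root, and for each row of $S'$. The last group contributes at most $\beta^{|S|/2}$.

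Now multiply this probability by the bound of Lemma \ref{integral}. The product splits over the components as follows.
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{l|l}
\text{component}&\text{factor}\\\hline
\text{twin with root in }Y&(8t/n)^t\cdot4n^{-1/2}=K\rho^2\\
\text{twin with root outside }Y&(8t/n)^t\beta\cdot\Lambda^3n^{-1/2}\leq K\rho^2\Lambda^{2t+5}n^{-1}\\
\text{isolated row}&\beta^{1/2}\cdot\Lambda^3n^{-1/2}=\rho\,\Lambda^{t+4}n^{-1/4}\\
\text{two rows, not a twin}&\beta\cdot\Lambda^6n^{-1}=(\rho\,\Lambda^{t+4}n^{-1/4})^2\\
k\geq3\text{ rows}&\beta^{k-1}\cdot\Lambda^3n^{-1/2}\leq(\rho\,\Lambda^{2t+2}n^{-1/12})^k
\end{array}
\]
The last line uses $t(k-1)+\frac12-k(\frac t2+\frac14)=\frac14(k-2)(2t-1)\geq\frac k{12}$. So each stray row contributes at most $\rho\Lambda^{2t+4}n^{-1/12}$.

Consider the types with $q$ stray rows and $p=(r-q)/2$ twins, of which $b$ have their root outside $Y$. There are at most $r^q$ ways to choose the stray rows, and at most $(2r)^q$ ways to choose their parents and their membership in $A$. There are at most $r^p$ ways to pair the other rows, and at most $r^b$ ways to choose $Y$. So there are at most $r^p\Lambda^{b+q}$ such types. Together they contribute at most
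\[
(Kr\rho^2)^p\,\big(\Lambda^{2t+6}n^{-1}\big)^b\,\big(\rho\Lambda^{2t+5}n^{-1/12}\big)^q\leq(Kr)^{r/2}\rho^r\,n^{-(b+q)/15}.
\]
If $b=q=0$, the matrix is regular. Summing over $(b,q)$ proves both inequalities.\hfill$\blacksquare$

\section{Proof of Theorem \ref{low}}\label{slow}

Let $\mu$ be uniform on $Q_t$, and let $N=2(n+1)^t$. By the Carlitz--Uchiyama bound, any two codewords, viewed as sign vectors, are equal, opposite, or have inner product at most $2t\sqrt n$ in absolute value.

Take $g(\theta)=\max\{1-8|\theta|/\pi,0\}$. The Fourier coefficients of this triangle function on $\T$ are nonnegative, and they sum to $g(0)=1$. Since $\Delta^g_u$ is the convolution of $\Delta_u$ with these coefficients,
\begin{equation}\label{fejer}
\sup_s|\Delta^g_u(s)|\leq\|\Delta_u\|_\infty,\qquad\sum_s|\Delta^g_u(s)|\leq\|\Delta_u\|_1 .
\end{equation}
Let $\mathcal S$ be the set of integers $s\equiv n\pmod2$ in $[\sqrt n/2,\sqrt n]$. For $s\in\mathcal S$, put
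\[
v(s)=\frac1{12N}\sqrt{\frac2{\pi n}}\,e^{-s^2/(2n)}=\Theta(\rho^2),\qquad Z(s)=\frac{G_u(s)}{\sqrt{v(s)}} .
\]

\begin{lemma}[Gaussian moments]\label{gauss}
There is a constant $K'=K'(t)\geq1$ with the following property. Let $r\leq M$ be even, and let $s_1,\ldots,s_r\in\mathcal S$ be such that any two are equal or differ by at least $n^{1/4}$. Then
\[
E_u\prod_jZ(s_j)=E\prod_j\gamma_{s_j}+O\big(n^{-1/15}(K'r)^{r/2}\big),
\]
where the $\gamma_s$ are independent standard Gaussian variables.
\end{lemma}
\begin{proof}
By Proposition \ref{key}, we may restrict (\ref{Gmom}) to regular matrices. For our code, two rows are linked only if they are equal or opposite. So a regular matrix is specified by a partition of the rows into $p=r/2$ pairs, a sign $\epsilon_l$ relating the two rows of the $l$-th pair, and a free $p$-tuple of roots. Fix the partition and the signs. By (ii) and Lemma \ref{cost}, the corresponding regular matrices have total probability $N^{-p}(1-O(p\beta))$.

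Fix one of these matrices, and let $X'_i\in\{\pm1\}^p$ be the restriction of $X_i$ to the roots. Write $\theta_l,\theta'_l$ and $s_l,s'_l$ for the variables of the $l$-th pair. Substitute $\phi_l=\theta_l+\epsilon_l\theta'_l$, which lies in $[-\pi/4,\pi/4]$ on the support of the integrand. With $\tilde g=g1_\mnr$, the integral in (\ref{Gmom}) becomes
\[
\int\prod_{l=1}^ph_l(\phi_l)\prod_{i=1}^n\cos(\phi\cdot X'_i)\,d\phi,\qquad
h_l(y)=e^{-\ii\epsilon_ls'_ly}\int\tilde g(\theta)\tilde g(y-\theta)e^{-\ii(s_l-\epsilon_ls'_l)\theta}d\theta .
\]
Suppose that $\sum_i\tn{\phi\cdot X'_i}^2\leq\Lambda$. Since the roots are free, $\tn{\phi\cdot\sigma}\leq\tau$ for all $\sigma\in\{\pm1\}^p$. Hence $\tn{2\phi_l}\leq2\tau$, which means that $|\phi_l|\leq\tau$. So the integrand is at most $e^{-\Lambda/2}$ in absolute value outside the box $[-\tau,\tau]^p$.

Inside the box, Taylor expansion and the near-orthogonality of the roots give
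\[
\prod_i\cos(\phi\cdot X'_i)=\exp\Big(-\frac n2\|\phi\|_2^2+O(p^2\tau^2\sqrt n+np^4\tau^4)\Big)=e^{-n\|\phi\|_2^2/2}\big(1+O(n^{-1/4})\big).
\]
For $|y|\leq\tau$, replacing $\tilde g(\theta)\tilde g(y-\theta)$ by $g(\theta)^2$ changes $h_l(y)$ by $O(\Lambda^4/\sqrt n)$. We have $\int g^2=1/12$, and integration by parts gives $\int g^2e^{-\ii a\theta}d\theta=O(1/|a|)$. Let $\delta_l=1$ if $\epsilon_l=1$ and $s_l=s'_l$, and let $\delta_l=0$ otherwise. If $\delta_l=0$, then $|s_l-\epsilon_ls'_l|\geq n^{1/4}$. In all cases, therefore,
\[
h_l(y)=\frac{\delta_l}{12}\,e^{-\ii s_ly}+O(n^{-1/4}).
\]
Since $\frac1\pi\int_\R e^{-ny^2/2-\ii sy}dy=\sqrt{2/(\pi n)}\,e^{-s^2/(2n)}$, the whole integral equals
\[
\prod_l\delta_lNv(s_l)+O(pn^{-1/4}n^{-p/2}).
\]
Multiply by the probability, and sum over the at most $(2r)^p$ choices of partition and signs. The total error is $O(n^{-1/15}r^p\rho^r)$. After division by $\prod_j\sqrt{v(s_j)}$, the main term counts the partitions that pair only equal values of $s$. By Wick's formula, this number is $E\prod_j\gamma_{s_j}$.
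\end{proof}

\noindent{\bf The $L_1$-bound.} Lemma \ref{gauss} gives $EZ(s)^2=1+o(1)$ and $EZ(s)^4=3+o(1)$, uniformly in $s\in\mathcal S$. By H\"older's inequality,
\[
E|Z(s)|\geq(EZ(s)^2)^{3/2}/(EZ(s)^4)^{1/2}\geq1/2 .
\]
So $E_u|\Delta^g_u(s)|=\Omega(\rho)$ by Lemma \ref{arcs}. Summing over $\mathcal S$ and using (\ref{fejer}) gives $E_u\|\Delta_u\|_1=\Omega(\rho\sqrt n)$.

\medskip\noindent{\bf The $L_\infty$-bound.} Choose $W\subset\mathcal S$ of size $\Theta(n^{1/4})$ whose elements are at least $n^{1/4}$ apart. Let $k$ be the largest even integer with $2k\leq M$ and $(4eK')^k\leq n^{1/30}$. Then $k=\Theta(\log n)$. The Gaussian moments $\nu_k=(k-1)!!$ satisfy $\nu_k\geq(k/e)^{k/2}$ and $\nu_{2k}\leq4^k\nu_k^2=o(|W|\nu_k^2)$.

Put $V=\sum_{s\in W}Z(s)^k$. The errors in Lemma \ref{gauss} are $o(\nu_k)$ for $r=k$ and $o(\nu_k^2)$ for $r=2k$. Hence
\[
EV=(1+o(1))|W|\nu_k,\qquad EV^2=(1+o(1))|W|^2\nu_k^2 .
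\]
By Chebyshev's inequality, $V\geq|W|\nu_k/2$ with probability $1-o(1)$. In that event, $\max_{s\in W}|Z(s)|\geq(\nu_k/2)^{1/k}=\Omega(\sqrt{\log n})$. Lemma \ref{arcs} and (\ref{fejer}) now give $E_u\|\Delta_u\|_\infty=\Omega(\rho\sqrt{\log n})$.\hfill$\blacksquare$

\section{Comparison with random codes for growing $t$}\label{srand}

Call a linear code \emph{balanced} if each codeword other than $0$ and $\vec1$ has weight in $[0.4n,0.6n]$.

\begin{proposition}\label{bal}
For $n$ large enough, each balanced code $Q$ of size $N\leq2^{n/40}$ satisfies
\[
E_u\|m_{Q+u}-B_n\|_1\geq\frac1{4\sqrt N}.
\]
\end{proposition}
\begin{proof}
Let $F=F_u(\pi/8)$. In the expressions (\ref{mom}) for $E|F|^2$ and $E|F|^4$, each cosine is $1$, $2^{-1/2}$ or $0$. The tuples with $x_1=x_2$ show that $E|F|^2\geq1/N$.

For $E|F|^4$, suppose first that one of the four rows is neither equal nor opposite to any other. Its inner product with $x_1+x_2-x_3-x_4$ is then at least $2n/5$ in absolute value. So that vector has at least $n/10$ nonzero entries, and the product of cosines is at most $2^{-n/20}\leq N^{-2}$. The remaining tuples split into two pairs of equal or opposite rows, so they have probability at most $12/N^2$.

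Thus $E|F|^4\leq13/N^2$, and H\"older's inequality gives $E|F|\geq(13N)^{-1/2}$. To finish, note that $\|m_{Q+u}-B_n\|_1\geq|F|-\cos^n(\pi/8)$ and $\cos^n(\pi/8)=o(N^{-1/2})$.
\end{proof}

For $t\leq\sqrt n/10$, the code $Q_t$ is balanced, so its average $L_1$-distance is at least $(32(n+1)^t)^{-1/2}$. Its average $L_\infty$-distance is smaller by a factor of at most $n+1$. Together with Theorem \ref{main}(a), this shows that the worst case in either norm is $n^{-(1+o(1))t/2}$ when $t\to\infty$, $t=n^{o(1)}$ and $n=2^h-1$.

For $t\leq n/1000$, let $L=\sum_{j\leq2t}\binom nj$, and let $N$ be the power of two in $[8L,16L)$. Then $N\leq2^{n/40}$ for large $n$. Choose a generator matrix with $\log_2N$ rows uniformly at random. The dual has bilateral minimum distance at least $2t+1$ with probability at least $1-2L/N\geq3/4$. The code is balanced with probability at least $1-2Ne^{-n/50}=1-o(1)$. So some code satisfying the hypothesis of Theorem \ref{main} has average $L_1$-distance at least $1/(16\sqrt L)$.

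By Proposition \ref{bal}, any upper bound on the average distance yields a lower bound on the size of balanced codes with the given dual weights. The exact exponent for $t=n^{\Omega(1)}$ is thus tied to the problem of the smallest size of such codes, and we leave it open.

\end{document}
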